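\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf Statement #1.} {\em #2}\par\medskip}

\title{\bf Nonlinear convergence criterion and exact convergence rates for an iterative method seeking degenerate multi-component solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We prove a necessary and sufficient condition for local convergence of the imaginary-time evolution method, which seeks multi-component solitary waves with prescribed quadratic conserved quantities $Q$. The condition concerns the nonlinear iterations themselves. It needs neither of the nondegeneracy assumptions of the linearized criterion in [T.I.~Lakoba, arXiv:0909.4752]: the Jacobian of $Q$ with respect to the propagation constants $\mu$ may have any rank, and the linearized operator may have zero modes unrelated to symmetry. For analytic Hamiltonians, the worst-case error at a degenerate wave satisfying the condition decays exactly as $n^{-1/(k-1)}$. In the absence of extra zero modes, $k$ is the order of the zero of $Q(\mu)-Q_*$. When the Jacobian has one zero eigenvalue, we also find the constant in this law and show that, for nodeless waves left undecided by the linearization, convergence is equivalent to orbital stability.

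\bigskip
\noindent{\bf Keywords}: Coupled nonlinear wave equations, Solitary waves, Iterative methods, Degenerate critical points.

\bigskip
\noindent{\bf PACS}: 02.60.Cb, 03.75.Lm, 05.45.Yv, 42.65.Tg.

\newpage

{\bf
A standard tool for computing a solitary wave of given power is the imaginary-time evolution method (ITEM). For a generic wave, its success is predicted by comparing two integers. One comes from the linearized wave equation, and the other from the slopes of the powers as functions of the propagation constants. This test is silent at turning points, at bifurcations, and at the boundaries of stability regions. Here we give a test that covers all these cases. It still compares two integers, but the second one now accounts for the powers beyond their first derivatives. The same data determine how many iterations are needed and, for nodeless waves, guarantee that the computed wave is dynamically stable.
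}

\section{Introduction and background}

A model to keep in mind is the system of coupled Nonlinear Schr\"odinger-type equations
\be
iU^{(j)}_t+\nabla^2U^{(j)}+G^{(j)}\big(|U^{(1)}|^2,\ldots,|U^{(S)}|^2,{\bf x}\big)U^{(j)}=0,
\qquad G^{(j)}=\partial\Gcal/\partial|U^{(j)}|^2 .
\label{nls}
\ee
Its solitary waves $U^{(j)}=u^{(j)}({\bf x})\exp(i\mu^{(j)}t)$ can be labeled by the vector $\mu$ of propagation constants or by the vector $Q$ of conserved powers. The ITEM looks for a wave with a given $Q$. Yang and Lakoba \cite{YL} found its linearized convergence conditions for one equation, and Lakoba \cite{L} extended them to Hamiltonian systems. Let $L$ be the linearized operator of the stationary equation, and let $p(\cdot)$ count positive eigenvalues. Assuming that all zero modes of $L$ are translational, he obtained the conditions
\be
D\equiv\partial Q/\partial\mu\ \ \mbox{is nonsingular},\qquad p(L)=p(D).
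\label{old}
\ee
The same count governs the stability of nodeless waves \cite{GSS,PK}; its algebraic basis is the theory of restricted quadratic forms \cite{Mad}.

Two kinds of waves escape this analysis. If $D$ is singular, the linearization may have a neutral mode. It then predicts that the iterations stall, and their true behavior was left open in \cite{L}. If $L$ has an extra zero mode, the function $Q(\mu)$ need not even exist. This happens already for the Manakov system.

Later studies treated methods of this type as Riemannian gradient descent and proved nonlinear convergence to ground states; see \cite{FJ,HP}, \cite{AHPS} for multi-component condensates, and \cite{ZZ} for recent bounds on the geometric rate. The closest to ours is the work of Feng, Henning, and Tang \cite{FHT} on the Gross--Pitaevskii energy in a bounded domain. They showed that near a local minimizer the energy converges geometrically exactly when the Morse--Bott nondegeneracy condition holds, and they obtained a sublinear rate for analytic energies when it fails. It is also known that, in finite dimensions, the stable equilibria of analytic gradient systems are the local minima \cite{AK,JL}. To apply these results one must already know whether the wave is a minimizer. To our knowledge, no earlier work decides this from $L$ and $Q(\mu)$ for an arbitrary degeneracy, or extracts the exact algebraic rate of the iterations from these data.

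We solve both problems. Section 2 states the algorithm and the assumptions. Section 3 contains the main result, the criterion \eqref{crit} that replaces \eqref{old}, together with matching upper and lower bounds on the error. Section 4 gives the asymptotics of the iterations when $D$ has one zero eigenvalue, a geometric form of the criterion, and examples of every integer order. Section 5 relates convergence to nonlinear stability, and Section 6 is a summary.

Our tools are classical: the splitting of a function at a degenerate critical point \cite{GM}, and the \L ojasiewicz inequality as used in \cite{Simon,AMA}. Algebraically slow solutions are also familiar from continuous-time gradient flows \cite{AS,CH,AIM}. The key step here is that the energy at fixed $Q$ and the action at fixed $\mu$ are two reductions of one Lagrangian. We show that both the type of the critical point and the order of its degeneracy pass from one reduction to the other.

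\section{ITEM algorithm and its descent property}

Let $u=(u^{(1)},\ldots,u^{(S)})^T$ have real or complex components, and let $\langle f,g\rangle={\rm Re}\int\bar f^{\,T}g\,d{\bf x}$. As in \cite{L}, the conserved quantities are
\be
Q^{(j)}=P^{(j)}+\sum_{l=s+1}^Sq^{(jl)}P^{(l)},\qquad P^{(l)}=\langle u^{(l)},u^{(l)}\rangle,\qquad j=1,\ldots,s\le S .
\ee
A solitary wave of a system with Hamiltonian $H$ solves
\be
L^{(00)}u-\Ucal(u)\mu=0,\qquad L^{(00)}u=-\frac{\delta H}{\delta u},\qquad \Ucal=\frac12\frac{\delta Q}{\delta u}.
\label{stat}
\ee
We fix a solution $(u_*,\mu_*)$, put $Q_*=Q(u_*)$, and normalize $H(u_*)=0$. The operator $L$ is the linearization of \eqref{stat} in $u$ at this solution.

Given a self-adjoint positive definite preconditioner $N$ and a step $\tau>0$, one iteration $u\mapsto u^+$ of the ITEM is
\begin{subequations}\label{item}
\begin{gather}
m(u)=\langle N^{-1}\Ucal,\Ucal\rangle^{-1}\langle N^{-1}\Ucal,L^{(00)}u\rangle,\qquad
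g(u)=-N^{-1}\big(L^{(00)}u-\Ucal\,m(u)\big),\\
\hat u=u-\tau g(u),\\
u^{+(j)}=\hat u^{(j)}\sqrt{1+\frac{Q_*^{(j)}-Q^{(j)}(\hat u)}{P^{(j)}(\hat u)}}\quad(j\le s),\qquad
u^{+(j)}=\hat u^{(j)}\quad(j>s).\label{norm}
\end{gather}
\end{subequations}
We write $u_{n+1}=u_n^+$, $g_n=g(u_n)$, and $\mu_n=m(u_n)$. After one step the iterates lie on $M=\{Q=Q_*\}$, so we take $u_0\in M$.

We work in the energy space $X$, a product of $S$ spaces continuously embedded in $L^2$, with inner product $(f,g)=\langle Nf,g\rangle$ and norm $\|\cdot\|$. For $N=c-\nabla^2$ this is the Sobolev space $H^1$. Gradients and orthogonality refer to $(\cdot,\cdot)$. Our standing assumptions are these.

\begin{itemize}
\item[(A1)] $H$ is of class $C^2$ near $u_*$, and $u_*^{(j)}\ne0$ for $j\le s$.
\item[(A2)] The self-adjoint operator $A=-N^{-1}L$ on $X$ is the sum of a coercive operator and a compact one.
\item[(A3)] The symmetries (translations, phase rotations, or none) form a strongly continuous linear group $T_y$, $y\in\R^\ell$. It acts on each component separately and preserves $H$ and both inner products. The map $y\mapsto T_yu_*$ is $C^2$, and its derivatives $\xi_1,\ldots,\xi_\ell$ at $y=0$ are independent. Points of the orbit $\{T_yu_*\}$ that are close to $u_*$ can be represented with small $y$.
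\item[(A4)] $\tau\Lambda<2$, where $\Lambda$ is the supremum of $(Av,v)$ over unit vectors in $Y=\{v:\langle\Ucal(u_*),v\rangle=0\}$.
\end{itemize}

Assumption (A1) makes \eqref{item} and $L$ well defined. Assumption (A2) expresses that the continuous spectrum of $L$ is negative and separated from zero, and (A4) is the step restriction of \cite{L}. Some statements also require $H$ to be analytic on $X$ near $u_*$. For \eqref{nls} this covers analytic nonlinearities in one dimension, polynomial ones in two, and cubic--quintic ones in three. It also covers finite-dimensional discretizations with analytic nonlinearities.

Let $\dist(u)$ be the distance from $u$ to the orbit of $u_*$. We say that {\em the ITEM converges to $u_*$} if for each $\varepsilon>0$ there is $\delta>0$ such that $\dist(u_0)<\delta$ implies $\dist(u_n)<\varepsilon$ for all $n$ and $\dist(u_n)\to0$. Below, $c$ and $C$ are positive constants, and $\asymp$ means equality up to such factors. The symbol $\omega$ stands for any scalar or vector that tends to zero as the point under study approaches the base point.

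Introduce the Lagrangian
\be
\Scal(u,\mu)=H(u)+\tfrac12\mu\cdot\big(Q(u)-Q_*\big).
\ee
At $(u_*,\mu_*)$ it is stationary, and its Hessian in $u$ is $A$. The vectors $b_j(u)=\frac12\nabla Q^{(j)}$ are the columns of $N^{-1}\Ucal$ and are independent by (A1). We abbreviate $b_j(u_*)$ as $b_j$. Note that $g(u)=\nabla_u\Scal(u,m(u))$ is the projection of $\nabla_u\Scal(u,\mu_*)$ onto the orthogonal complement of the $b_j(u)$.

Hence, for $u\in M$, we have $Q(\hat u)=Q_*+\tau^2Q(g)$, and \eqref{norm} gives
\be
u^+=u-\tau g+O(\|g\|^2),\qquad \|g\|\le C\dist(u).
\label{step}
\ee
On $M$ one has $H=\Scal(\cdot,\mu_*)$ and $(\nabla_u\Scal,g)=\|g\|^2$. Taylor's formula then yields
\[
H(u^+)-H(u)=-\tau\|g\|^2+\tfrac12\tau^2(Ag,g)+\omega\|g\|^2 .
\]
The distance from $g$ to $Y$ is $\omega\|g\|$. Therefore, by (A4),
\be
H(u^+)\le H(u)-c\|g(u)\|^2 .
\label{desc}
\ee
Since \eqref{item} commutes with $T_y$, estimates \eqref{step} and \eqref{desc} hold in a whole tube around the orbit.

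Finally, we remove the symmetries. Differentiating the invariance relations gives $A\xi_i=0$ and $(b_j,\xi_i)=0$. Put
\[
X_0=\{\xi_1,\ldots,\xi_\ell\}^\perp,\qquad Y_0=Y\cap X_0,\qquad \Sigma=u_*+X_0 .
\]
If $u$ is near $u_*$, minimizing $\|u-T_yu_*\|$ gives $y=O(\|u-u_*\|)$ with $T_{-y}u\in\Sigma$. Thus every point of a thin tube is equivalent to a point of $\Sigma$ near $u_*$. For the latter points $\dist(u)\asymp\|u-u_*\|$, because $\Sigma$ is orthogonal to the orbit at $u_*$.

\section{Convergence criterion for waves with arbitrary degeneracy}

We first define the function that takes over the role of $D$. Let $\kappa_1,\ldots,\kappa_r$ be a basis of $\ker A\cap X_0$, so that $r\ge0$ is the number of extra zero modes of $L$. By (A2), $A$ is invertible on $(\ker A)^\perp$. So for $(\alpha,\mu)\in\R^{r+s}$ near $(0,\mu_*)$ there is a unique small $\psi\perp\ker A$ such that
\[
u(\alpha,\mu)=u_*+\sum_i\alpha_i\kappa_i+\psi\qquad\mbox{satisfies}\qquad\nabla_u\Scal(u(\alpha,\mu),\mu)\in\ker A .
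\]
We set
\be
W(\alpha,\mu)=\Scal\big(u(\alpha,\mu),\mu\big).
\ee
If $r=0$, then $u(\mu)$ is the family of solitary waves through $u_*$ (see Appendix), and $W$ is determined by their powers alone:
\be
\nabla W(\mu)=\tfrac12\big(Q(\mu)-Q_*\big),\qquad W(\mu_*)=0,\qquad W''(\mu_*)=\tfrac12D .
\label{gradW}
\ee

Let $p_*(W)$ be the largest dimension of a $C^1$ submanifold through $(0,\mu_*)$ on which $W$ has a strict local minimum at that point. Let $p_0(W)$ be defined in the same way without the word ``strict''. If the Hessian $W''$ at $(0,\mu_*)$ is nonsingular, both numbers equal $p(W'')$. We denote $z=\dim\ker W''$.

\stmt{1}{One always has $p_*(W)\le p_0(W)\le p(L)+r$. The ITEM converges to $u_*$ if and only if
\be
p(L)+r=p_*(W)
\label{crit}
\ee
and $u_*$ is isolated, i.e., all nearby solitary waves with $Q=Q_*$ lie on its orbit. If $H$ is analytic or $z=0$, then \eqref{crit} alone is necessary and sufficient.}

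\stmt{2}{Let $H$ be analytic. There are three possibilities.

{\rm(i)} If \eqref{crit} holds, the iterations started near $u_*$ converge in $X$ to a point $u_\infty$ of its orbit.

{\rm(ii)} If $p_*(W)<p_0(W)=p(L)+r$, they stay near $u_*$ and converge in $X$ to a solitary wave with $Q=Q_*$. Such waves lying off the orbit accumulate at $u_*$.

{\rm(iii)} If $p_0(W)<p(L)+r$, they leave a fixed tube around the orbit for all $u_0$ in an open subset of $M$ whose closure contains $u_*$.}

\stmt{3}{Let \eqref{crit} hold. If $z=0$, the convergence is geometric. If $z\ge1$ and $H$ is analytic, there is a least exponent $k$ for which
\be
|\nabla W(\alpha,\mu)|\ge c\,\big(|\alpha|+|\mu-\mu_*|\big)^k\quad\mbox{near }(0,\mu_*).
\label{order}
\ee
It is rational, and $k\ge3$. For each small $\delta$ and all $n\ge1$,
\be
c\,n^{-1/(k-1)}\le\sup\dist(u_n)\le\sup\|u_n-u_\infty\|\le C\,n^{-1/(k-1)},
\label{rate}
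\ee
where the suprema are over $u_0\in M$ with $\dist(u_0)<\delta$, and $c$ may depend on $\delta$.}

For $r=z=0$, condition \eqref{crit} is \eqref{old}, now established for the nonlinear iterations. For $r=0$, inequality \eqref{order} reads $|Q(\mu)-Q_*|\ge c|\mu-\mu_*|^k$. The exponent in \eqref{rate} is then visibly independent of $N$ and $\tau$.

The derivation has three parts. We find what is preserved when nondegenerate variables are eliminated, apply this to $\Scal$ in two ways, and then turn to the iterations.

\medskip
\noindent{\em Elimination of nondegenerate variables.}
Let $F$ be a $C^2$ function on a Hilbert space $Z$, with $F(0)=0$ and $\nabla F(0)=0$. Let $\ind F$ be the dimension of the negative spectral subspace of $F''(0)$, assumed finite. If $F\ge0$ on a $C^1$ submanifold through $0$, then $F''(0)\ge0$ on its tangent space, so its codimension is at least $\ind F$. We call $F$ {\em tight} if it has a strict local minimum at $0$ on some such submanifold of codimension exactly $\ind F$. We call it {\em weakly tight} if the same holds without strictness.

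Suppose that $Z=Z_1\oplus Z_2$ and that the block $A_2$ of $F''(0)$ on $Z_2$ is invertible. Passing to an equivalent inner product, we may take the sum to be orthogonal. The equation $\partial_2F(x,\psi(x))=0$ defines a $C^1$ map $\psi:Z_1\to Z_2$ near $0$. The {\em reduced function} $f(x)=F(x,\psi(x))$ is $C^2$, since $\nabla f=\partial_1F(x,\psi(x))$. At the point $(x,\psi(x)+w)$ we have $\partial_2F=A_2w+\omega\|w\|$ and $\partial_1F=\nabla f(x)+O(\|w\|)$. Hence
\be
F=f(x)+\tfrac12(A_2w,w)+\omega\|w\|^2,\qquad \|\nabla F\|\asymp\|\nabla f(x)\|+\|w\|.
\label{split}
\ee
This has three consequences.

\begin{itemize}
\item[(R1)] $\ind F=\ind f+\ind A_2$, and the kernels of $F''(0)$ and $f''(0)$ have equal dimensions.
\item[(R2)] For any $k\ge1$, the bound $\|\nabla F(\cdot)\|\ge c\|\cdot\|^k$ holds near $0$ if and only if such a bound holds for $f$.
\item[(R3)] $F$ is tight (weakly tight) if and only if $f$ is.
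\end{itemize}

Properties (R1) and (R2) are read off from \eqref{split}. To prove (R3), use the $C^1$ coordinates $(x,w)$. Split $x=x_-+x_+$ and $w=w_-+w_+$ along the negative and nonnegative spectral subspaces of $f''(0)$ and $A_2$. If $f$ is tight on $\Gamma_1$, then by \eqref{split} $F$ is tight on $\{x\in\Gamma_1,\ w_-=0\}$.

Conversely, let $F$ be tight on $\Gamma$. The tangent space of $\Gamma$ meets the negative subspace $\{x_+=0,\,w_+=0\}$ only at zero, and its codimension equals the dimension of that subspace. So $\Gamma$ is locally a graph over $(x_+,w_+)$. The part of this graph with $w_+=0$ projects onto a graph $\Gamma_1\subset Z_1$ over $x_+$, whose codimension is $\ind f$. On that part $w=w_-$, and \eqref{split} gives $f(x)\ge F$. Thus $f$ is tight on $\Gamma_1$. Both arguments apply equally to weak tightness.

\medskip
\noindent{\em Two reductions of the Lagrangian.}
Consider $\Scal$ on $\Sigma\times\R^s$. First take $Z_2=(\ker A)^\perp$. Then $\ind A_2=p(L)$, and the reduced function is $W$.

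Next take $Z_1=Y_0$ and $Z_2=B\times\R^s$, where $B$ is the span of the $b_j$. The Hessian form on $Z_2$ is
\[
(A\beta,\beta)+2\sum_j\nu_j(b_j,\beta),\qquad \beta\in B,\quad\nu\in\R^s .
\]
It is nondegenerate on this $2s$-dimensional space and vanishes on the $s$-dimensional subspace $\beta=0$. Its index is therefore $s$. Stationarity in $\mu$ means $Q(u)=Q_*$. This equation alone represents $M\cap\Sigma$ near $u_*$ as $u=u_*+v+\beta(v)$, with $v\in Y_0$ and $\beta(v)=O(\|v\|^2)$. So the second reduced function is the constrained energy
\be
e(v)=H\big(u_*+v+\beta(v)\big),
\ee
whose Hessian is the form $(Av,v)$ on $Y_0$.

Applying (R1) to both reductions, we get
\be
\ind e=p(L)+\ind W-s,\qquad \dim\ker e''(0)=z .
\label{count}
\ee
Consequently,
\[
p_*(W)\le p_0(W)\le s+r-\ind W=p(L)+r-\ind e .
\]
This proves the first claim of Statement 1. It also shows that \eqref{crit} holds exactly when $\ind e=0$ and $W$ is tight. By (R3), $W$ is tight exactly when $e$ is. A tight function of index zero is simply one with a strict local minimum. The same reasoning applies to weak tightness, and hence
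\begin{subequations}\label{equiv}
\begin{align}
p_*(W)=p(L)+r\quad&\Longleftrightarrow\quad e(v)>0\ \mbox{ for small }v\ne0,\label{equiva}\\
p_0(W)=p(L)+r\quad&\Longleftrightarrow\quad e(v)\ge0\ \mbox{ for small }v.\label{equivb}
\end{align}
\end{subequations}

We reduce once more, splitting $Y_0$ into $\ker e''(0)\cong\R^z$ and its orthogonal complement $Y_2$. The block $A_2$ on $Y_2$ is invertible by (A2). Call the reduced function $h(x)$. The vector $v'+\beta'(v)v'$ is tangent to $M$, so $(\nabla e,v')=(g,v'+\beta'(v)v')$ and $\|\nabla e\|\le C\|g\|$. Thus every $u\in M$ in a thin tube has coordinates $(x,w)$ with
\be
\begin{gathered}
H(u)=h(x)+\tfrac12(A_2w,w)+\omega\|w\|^2,\\
\|g(u)\|\ge c\big(|\nabla h(x)|+\|w\|\big),\qquad \dist(u)\asymp|x|+\|w\| .
\end{gathered}
\label{chart}
\ee

\medskip
\noindent{\em Proof of Statement 1.}
Suppose the ITEM converges to $u_*$. Solitary waves on $M$ are fixed points of \eqref{item}, so $u_*$ is isolated. If $u_0\in M$ is near the orbit but not on it, then $g_0\ne0$, and \eqref{desc} gives $H(u_0)>\lim H(u_n)=0$. Now \eqref{equiva} yields \eqref{crit}.

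Conversely, let \eqref{crit} hold. Then $A_2$ is coercive and $h(x)>0$ for small $x\neq0$. Since $x$ is finite-dimensional, \eqref{chart} implies that for all small $0<\varepsilon_1<\varepsilon_2$,
\be
\inf\{H(u):\ u\in M,\ \varepsilon_1\le\dist(u)\le\varepsilon_2\}>0 .
\label{barrier}
\ee
By \eqref{step}, $\dist(u^+)\le C_1\dist(u)$ with some $C_1>1$. Take $\varepsilon_2=C_1\varepsilon_1$. Let $\dist(u_0)<\varepsilon_1$ be so small that $H(u_0)$ is below the infimum \eqref{barrier}. The iterates can neither enter this shell nor jump over it, so $\dist(u_n)<\varepsilon_1$ for all $n$.

Summing \eqref{desc} gives $g_n\to0$, and then $w_n\to0$ by \eqref{chart}. The sequence $x_n$ is bounded. Each limit point $(x,0)$ represents a point of $M$ with $g=0$, that is, a solitary wave. If $u_*$ is isolated, then $x=0$, and so $\dist(u_n)\to0$.

It remains to see when isolation is automatic. For $z=0$ it follows from \eqref{chart}. If $H$ is analytic, then so is $h$, by the analytic implicit function theorem. The \L ojasiewicz inequality \cite{BM} states that $|\nabla h|\ge c|h|^\theta$ near $0$ for some $\theta\in[\frac12,1)$. Since $2\theta\ge1$, \eqref{chart} turns it into
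\be
\|g(u)\|\ge c\,|H(u)|^\theta .
\label{loj}
\ee
All nearby solitary waves on $M$ thus have $H=0$. Under \eqref{crit} they lie on the orbit.

\medskip
\noindent{\em Proof of Statement 2.}
In cases (i) and (ii), $H\ge0$ on $M$ in a tube. Write $H_n=H(u_n)$. If $H_n=0$, then $g_n=0$ by \eqref{desc}, and the iterations have terminated. Otherwise concavity, \eqref{desc}, \eqref{loj}, and \eqref{step} give
\be
H_n^{1-\theta}-H_{n+1}^{1-\theta}\ge(1-\theta)H_n^{-\theta}(H_n-H_{n+1})\ge c\|u_{n+1}-u_n\| .
\label{length}
\ee
The path of the iterates therefore has length at most $CH_0^{1-\theta}$. If $u_0$ is close to $u_*$, the path stays in the tube and converges to a fixed point. In case (i) that point is on the orbit. In case (ii), $e$ has zeros $v\ne0$ accumulating at $0$, and these are fixed points by \eqref{desc}.

In case (iii), by \eqref{equivb}, the open set $\{u\in M:H(u)<0\}$ has $u_*$ in its closure. For $u_0$ in this set, \eqref{desc} and \eqref{loj} show that $H$ drops by at least $c|H_0|^{2\theta}$ at each step made inside a thin tube. Since $H$ is bounded there, the iterates must leave it.

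\medskip
\noindent{\em Proof of Statement 3.}
Summing \eqref{length} gives $\|u_n-u_\infty\|\le CH_n^{1-\theta}$. If $z=0$, then \eqref{chart} implies \eqref{loj} with $\theta=\frac12$, without analyticity. So $H_{n+1}\le(1-c)H_n$, and the convergence is geometric.

Let $z\ge1$. By (R2), the exponents admissible in \eqref{order} are exactly those admissible in $|\nabla h|\ge c|x|^k$. We now use a theorem of Gwo\'zdziewicz \cite{Gw}. For a real analytic $h$ with an isolated zero at the origin, the least such $k$ exists and is rational. Moreover, the least exponents in $|h|\ge c|x|^{k'}$ and $|\nabla h|\ge c|h|^\theta$ are $k'=k+1$ and $\theta=k/(k+1)$. In our case $h\ge0$ and $h''(0)=0$, so $h=O(|x|^4)$ and $k\ge3$.

With this $\theta$ we have $H_n-H_{n+1}\ge cH_n^{2\theta}$. By convexity, as long as $H_{n+1}>0$,
\[
H_{n+1}^{1-2\theta}-H_n^{1-2\theta}\ge(2\theta-1)H_n^{-2\theta}(H_n-H_{n+1})\ge c .
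\]
Hence $H_n\le Cn^{-(k+1)/(k-1)}$, which gives the upper bound in \eqref{rate}.

For the lower bound, note that $\min_{|x|=\rho}h$ is a subanalytic function of $\rho$. It is therefore asymptotic to a multiple of a power of $\rho$ \cite{BM}, and that power must be $k'=k+1$. Choose $u_0$ with $w=0$ and with $x$ attaining this minimum. Then $\dist(u_0)\ge c_0\rho$ and $H_0\le C\rho^{k+1}$. The Cauchy--Schwarz inequality and \eqref{desc} give
\[
\|u_n-u_0\|^2\le n\sum_{j<n}\|u_{j+1}-u_j\|^2\le CnH_0\le Cn\rho^{k+1}.
\]
Take $\rho=\eta\,n^{-1/(k-1)}$ with a small $\eta$ independent of $n$. Then $\dist(u_0)<\delta$ and $\|u_n-u_0\|\le c_0\rho/2$. So $\dist(u_n)\ge c_0\rho/2$, and \eqref{rate} is proved.

\medskip
To use \eqref{crit}, one does not have to search through submanifolds. By (R3) and \eqref{count}, it is equivalent to the pair of conditions
\begin{subequations}\label{pract}
\begin{gather}
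p(L)+r=p(W'')+z,\label{practa}\\
\mbox{the reduction of $W$ to $\ker W''$ has a strict local minimum.}\label{practb}
\end{gather}
\end{subequations}
The first one says that $\ind e=0$, and it is all that the linearization can detect. The second involves a function of only $z$ variables. It holds if the lowest nonzero term in the Taylor series of that function is positive definite, and fails if that term takes a negative value.

\section{Asymptotics and geometric interpretation when $\partial Q/\partial\mu$ has one zero eigenvalue}

Let $r=0$, and let $\ker D$ be spanned by a unit vector $\nu$. By \eqref{count}, $p(L)\ge p(D)+1$. If this inequality is strict, the ITEM does not converge. So we consider the borderline case
\be
r=0,\qquad z=1,\qquad p(L)=p(D)+1 .
\label{border}
\ee
The matrix $D$ is symmetric and invertible on $\nu^\perp$. Hence there is a unique curve $\mu(a)$ through $\mu_*$ with
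\be
\nu\cdot(\mu(a)-\mu_*)=a,\qquad Q(\mu(a))-Q_*=\chi(a)\,\nu ,
\label{curve}
\ee
where $\chi$ is a scalar function. For $s=1$ and $\nu=1$ it is just $P(\mu_*+a)-P(\mu_*)$. The reduction of $W$ to $\ker D$ is $W(\mu(a))=\frac12\int_0^a\chi$. Denote
\[
\phi_j=\frac{\partial u}{\partial\mu^{(j)}}(\mu_*),\qquad \phi=\sum_j\nu_j\phi_j,\qquad a_n=\nu\cdot(\mu_n-\mu_*).
\]

\stmt{4}{Assume \eqref{border}, and let $\chi(a)=\gamma a^k+o(a^k)$ with $\gamma\ne0$ and an integer $k\ge2$. The ITEM converges to $u_*$ if and only if $k$ is odd and $\gamma>0$. For any $k$ and $\gamma$, a sequence of iterates that tends to $u_*$ either does so at least geometrically or obeys
\be
\begin{gathered}
\lim_{n\to\infty}n\,a_n^{k-1}=\frac{2\langle N\phi,\phi\rangle}{(k-1)\,\gamma\,\tau},\\
\mu_n-\mu_*=a_n\nu+o(a_n),\qquad u_n-u_*=a_n\phi+o(a_n).
\end{gathered}
\label{law}
\ee
If $k$ is even or $\gamma>0$, then \eqref{law} occurs, up to a symmetry, for all $u_0$ in an open subset of $M$ whose closure contains $u_*$.}

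Thus, at a turning point ($k=2$) of an analytic problem, one open set of initial guesses is attracted at the rate $1/n$, while another is expelled by Statement 2(iii).

By (R2), $|\nabla h|\ge c|x|^k$, so $u_*$ is isolated. The first claim then follows from Statement 1 and \eqref{pract}. To prove the rest, we derive a closed system of recurrences.

Differentiating the identities $\nabla_u\Scal(u(\mu),\mu)=0$ and $m(u(\mu))=\mu$ gives
\be
A\phi_j=-b_j,\qquad m'(u_*)\phi=\nu .
\label{phi}
\ee
Also $(b_j,\phi)=\frac12(D\nu)_j=0$. So $\phi$ lies in $Y_0$ and spans $\ker e''(0)$. For $u\in M$ near $u_*$, put
\[
\mu=m(u),\qquad a=\nu\cdot(\mu-\mu_*),\qquad \sigma=(g,\phi)/\|\phi\|^2,
\]
and let $g_\perp$ be the projection of $g$ on $Y_2$.

We compare $u$ with the exact wave that has the same $\mu$. Choose a small $y$ with $T_{-y}u\in\Sigma$, and let $d=T_{-y}u-u(\mu)\in X_0$. Then
\[
T_{-y}g=\nabla_u\Scal(T_{-y}u,\mu)-\nabla_u\Scal(u(\mu),\mu)=Ad+\omega\|d\| .
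\]
Since $A$ is invertible on $X_0$, we have $\|d\|\asymp\|g\|$. By strong continuity of $T_y$, for each fixed $v\in X$,
\be
(g,v)=(Ad,v)+\omega\|g\| .
\label{weak}
\ee
Taking $v=\xi_i$, and recalling that $g$ is within $\omega\|g\|$ of $Y$, we obtain
\[
g=\sigma\phi+g_\perp+\omega\|g\| .
\]
Taking $v=\phi_j$ and using $Q(u(\mu)+d)=Q_*$ and \eqref{phi}, we obtain
\be
Q^{(j)}(\mu)-Q^{(j)}_*=-2(b_j,d)+\omega\|g\|=2(g,\phi_j)+\omega\|g\| .
\label{ident}
\ee
Write $\mu=\mu(a)+\zeta$ with $\zeta\perp\nu$. Then
\be
Q(\mu)-Q_*=\chi(a)\nu+D\zeta+\omega|\zeta| .
\label{Qexp}
\ee
The part of \eqref{ident} orthogonal to $\nu$ now gives $|\zeta|\le C\|g\|$, and the part along $\nu$ gives
\begin{subequations}\label{rec}
\be
\chi(a)=2\|\phi\|^2\sigma+\omega\|g\| .
\ee
Next, $g$ is a $C^1$ map with $g'(u_*)=\Pi A$, where $\Pi$ is the projection on $Y$. By \eqref{step}, $g^+=g-\tau\Pi Ag+\omega\|g\|$. The operator $\Pi A$ annihilates $\phi$ and maps $Y_2$ into itself. Since $\ind e=0$, its spectrum on $Y_2$ lies in $[c,\Lambda]$. So by (A4), $1-\tau\Pi A$ has norm $\varrho<1$ there. Together with \eqref{phi}, this yields
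\be
\sigma^+=\sigma+\omega\|g\|,\qquad \|g_\perp^+\|\le\varrho\|g_\perp\|+\omega\|g\|,
\label{recb}
\ee
\be
a^+=a-\tau\sigma+O(\|g_\perp\|)+\omega\|g\| .
\ee
\end{subequations}

Let $u_n\to u_*$. If $\|g_{\perp n}\|\ge|\sigma_n|$ for all large $n$, then by \eqref{recb} $g_n$ decays geometrically, and so does $u_n-u_*$. Otherwise $\|g_{\perp n}\|<|\sigma_n|$ for arbitrarily large $n$. By \eqref{recb} this inequality then persists, $\sigma_n$ keeps its sign, and $\|g_{\perp n}\|/|\sigma_n|\to0$. In that case \eqref{rec} reduces to
\[
a_{n+1}-a_n=-\tau\sigma_n(1+o(1))=-\frac{\tau\gamma}{2\|\phi\|^2}\,a_n^k\,(1+o(1)),\qquad a_n\ne0 .
\]
Hence $a_{n+1}^{1-k}-a_n^{1-k}\to(k-1)\tau\gamma/(2\|\phi\|^2)$, which is the first relation in \eqref{law}. The second follows from $\mu'(0)=\nu$ and $\zeta_n=O(a_n^k)$. The third follows by summing $u_{j+1}-u_j=(a_{j+1}-a_j)(\phi+o(1))$ over $j\ge n$, since $a_j$ is eventually monotone.

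For the last claim, fix a small $\eta>0$ and consider the open conditions
\be
\|g_\perp\|<\eta|\sigma|,\qquad \gamma a^{k-1}>0 .
\label{cone}
\ee
In a sufficiently small ball around $u_*$, \eqref{rec} and \eqref{cone} give $a^+=a(1-\lambda\gamma a^{k-1})$ with $\lambda\asymp1$. They also show that \eqref{cone} persists and that $\|u^+-u\|\le C(|a|-|a^+|)$. The path of the iterates thus has length at most $C|a_0|$. If $u_0$ is close enough to $u_*$, the path stays in the ball and converges to a fixed point, which lies on the orbit by isolation. Since $a_{n+1}/a_n\to1$, the convergence is not geometric.

Finally, consider the points of $M\cap\Sigma$ with $w=0$ and kernel coordinate $x\phi$, $x\ne0$. There $\nabla e\perp Y_2$, so $g_\perp=\omega\|g\|$. Also $g\ne0$ by isolation, and $a=x+o(x)$ by \eqref{phi}. These points satisfy \eqref{cone} for all small $x$ with $\gamma x^{k-1}>0$. This completes the proof of Statement 4.

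\medskip
For one or two conserved quantities the criterion can be read from a picture. Let $H$ be analytic and $r=0$. By Statement 1, the ITEM always converges if $p(L)=0$ and never does if $p(L)>s$. It also fails to converge if solutions of $Q(\mu)=Q_*$ accumulate at $\mu_*$. In the remaining cases, convergence is equivalent to the following:
\be
\begin{array}{ll}
s=1,\ p(L)=1:&Q(\mu)\mbox{ is strictly increasing near }\mu_*;\\[2pt]
s=2,\ p(L)=1:&Q(\mu)-Q_*\mbox{ has winding number $-1$ around }\mu_*;\\[2pt]
s=2,\ p(L)=2:&\int_{\mu_*}^{\mu}(Q-Q_*)\cdot d\mu>0\mbox{ for all nearby }\mu\ne\mu_* .
\end{array}
\ee
Only the middle line needs an argument. There $\ind W\ge1$ by \eqref{count}. If $\ind W=2$, the winding number is $+1$ and \eqref{crit} fails. If $\ind W=1$ and $z=0$, it is $-1$ and \eqref{crit} holds. If $z=1$, then \eqref{Qexp} is homotopic, through fields with no zero other than $\mu_*$, to $(a,\zeta)\mapsto(\chi(a),-\zeta)$. This field has winding number $-1$ exactly when $\chi$ changes sign from minus to plus, which is \eqref{practb}.

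\medskip
We now show by example that every integer order occurs. For an integer $k\ge1$, define a polynomial $R$ and a nonlinearity $\Gcal$ by
\be
R(0)=0,\qquad R'(\eta)=\frac1\pi\int_0^1\frac{(1-\eta t)^{k-1}}{\sqrt{t(1-t)}}\,dt,\qquad \Gcal(\rho)=\rho\,R^{-1}(\rho).
\ee
Since $R'>0$ on $[0,1]$, the function $\Gcal$ is analytic near $[0,R(1)]$. For $\mu$ near $\mu_*=1$, the equation $u_{xx}+\Gcal'(u^2)u=\mu u$ has an even positive solitary wave $\varphi_\mu$, given by the first integral $u_x^2=u^2(\mu-R^{-1}(u^2))$. Its power satisfies
\be
P(\mu)=\int_0^\mu\frac{R'(\eta)\,d\eta}{\sqrt{\mu-\eta}},\qquad P'(\mu)=\frac{(1-\mu)^{k-1}}{\sqrt\mu}.
\ee
The second formula follows term by term from the Beta-function identity ${\rm B}(j+\frac12,\frac12)\,{\rm B}(j+1,\frac12)=\pi/(j+\frac12)$. By Sturm's theorem, $p(L)=1$ and $r=0$. So for $k\ge2$ Statement 4 applies with $\gamma=(-1)^{k-1}/k$. For every odd $k\ge3$ the ITEM converges although $D=0$, and hence the nonsingularity in \eqref{old} is not necessary.

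Next take two components, with the nonlinearity $\Gcal(|U^{(1)}|^2+|U^{(2)}|^2)$ and $N=c-\partial_x^2$. The case $k=1$ is the Manakov system. Let $u_*=(\cos\vartheta,\sin\vartheta)^T\varphi_1$ with $0<\vartheta<\pi/2$. In the direction $(-\sin\vartheta,\cos\vartheta)^T$, the operator $L$ is nonpositive and has the zero mode $\varphi_1$. Thus $p(L)=1$ and $r=1$, and \eqref{old} does not apply.

Let $n_\vartheta=(\sin^2\vartheta,-\cos^2\vartheta)$, and let $Z_2$ be the plane spanned by the $\alpha$-axis and the direction $n_\vartheta$ in $\mu$. With $\kappa_1=(-\sin\vartheta,\cos\vartheta)^T\varphi_1$, we have $W_{\alpha\alpha}=0$ at the base point, while the mixed derivative in $Z_2$ is
\[
\sum_jn_\vartheta^{(j)}(b_j,\kappa_1)=-P(1)\sin\vartheta\cos\vartheta\ne0 .
\]
So $W''$ is invertible on $Z_2$ and has index one there. On the line $\alpha=0$, $\mu=(t,t)$, the function $u(\alpha,\mu)$ is the exact wave $(\cos\vartheta,\sin\vartheta)^T\varphi_t$. There $W_\alpha=0$, and
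\[
\nabla_\mu W=\tfrac12\big(P(t)-P(1)\big)(\cos^2\vartheta,\sin^2\vartheta)\perp n_\vartheta .
\]
Hence the function obtained by eliminating $Z_2$ has derivative $\frac12(P(t)-P(1))$. By (R1)--(R3), $p_*(W)=2$ exactly when $k$ is odd. The ITEM therefore converges geometrically for the Manakov system, converges at the rate \eqref{rate} for odd $k\ge3$, and does not converge for even $k$.

\section{Connection between convergence and nonlinear stability}

In \cite{L}, conditions \eqref{old} were identified with those for linear stability of nodeless waves. At a degenerate wave the appropriate notion is orbital stability: for each $\varepsilon>0$ there is $\delta>0$ such that $\dist(U(0))<\delta$ implies $\dist(U(t))<\varepsilon$ for all $t\ge0$. The initial data need not lie on $M$.

Consider \eqref{nls} with $s=S$ and $N=c-\nabla^2$. Let $u_*\in H^4$ have positive components. We assume that (A1)--(A4) hold in the complex space $H^1$, with the $S$ phase rotations included in $T_y$, and that $H$ is analytic near $u_*$. We also assume that near the orbit the Cauchy problem is locally well posed in $H^1$, conserves $H$ and $Q$, and can be continued while the solution stays in a thin tube.

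On imaginary perturbations the linearized operator is diagonal, with entries $\nabla^2-\mu_*^{(j)}+G^{(j)}$. Each entry annihilates the positive function $u_*^{(j)}$, so it is nonpositive and has a simple kernel. These kernels are the phase modes. Moreover, $u(\alpha,\mu)$ is real, by uniqueness and invariance under complex conjugation. Hence $p(L)$, $r$, and $W$ are the same for real and for complex fields.

\stmt{5}{Under these assumptions, if the ITEM converges to $u_*$, then $u_*$ is orbitally stable, whatever the values of $r$ and $z$. In the borderline case \eqref{border}, the converse is also true.}

Degenerate waves with one parameter were studied in \cite{CP,Ohta,Maeda}. In particular, Maeda \cite{Maeda} linked their stability to higher-order convexity of the action. Instability of degenerate two-parameter waves of derivative NLS equations was proved in \cite{Fuk,FH}. Our proof of the converse adapts the Lyapunov functional of \cite{GSS,Ohta,Maeda} to the curve \eqref{curve}. It allows any number of parameters and any order of degeneracy, including an infinite one.

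For the first claim, let $\dist(U(0))<\delta$, and suppose that $\dist(U(t))$ reaches a small value $\varepsilon$ for the first time. By conservation of $Q$, the rescaling \eqref{norm} moves $U(t)$ by $O(\delta)$ to a point of $M$. By conservation of $H$, that point has $H=O(\delta)$. For small $\delta$ this contradicts \eqref{barrier}.

For the converse, assume that \eqref{border} holds, \eqref{crit} fails, and $u_*$ is stable. Take a solution that stays in a thin tube and has $Q(U)=Q_*+\epsilon\nu$. Let $E$ be the conserved value of $\Scal(U,\mu_*)$, and let $\Psi(a)=u(\mu(a))$, so that $\Psi'(0)=\phi$. By the implicit function theorem,
\[
V\equiv T_{-y(t)}U(t)=\Psi(a(t))+w(t),\qquad w\in X_0,\qquad\langle w,\phi\rangle=0,
\]
with small $a$ and $w$. The functions $y(t)$ and $a(t)$ are $C^1$, because $U_t$ is continuous in $H^{-1}$, while $N\xi_i$ and $\phi$ belong to $H^1$.

Expanding the conserved quantities about $\Psi(a)$ gives
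\begin{subequations}
\begin{gather}
2\langle\Ucal(\Psi),w\rangle=(\epsilon-\chi(a))\,\nu+O(\|w\|^2),\label{consQ}\\
E+\tfrac12\epsilon a=W(\mu(a))+\tfrac12(Aw,w)+\omega\|w\|^2 .
\end{gather}
\end{subequations}
On $Y_0$ the form of $A$ is nonnegative, with kernel spanned by $\phi$. By (A2) it is coercive on $Y_0\cap\{\langle w,\phi\rangle=0\}$. Our $w$ therefore satisfies $(Aw,w)\ge c\|w\|^2-C\sum_j(b_j,w)^2$, and we obtain
\be
c\|w\|^2\le E+\tfrac12\epsilon a-W(\mu(a))+C(\epsilon-\chi(a))^2 .
\label{wbound}
\ee

Let $J_i$ be the generators of $T_y$, and let $\Scal_u=\delta\Scal/\delta u$. The evolution equation takes the form
\[
V_t=-i\Scal_u(V,\mu(a))+\sum_i\lambda_i(t)J_iV ,
\]
where $\Scal_u(V,\mu(a))=O(\|w\|)$ in $H^{-1}$. Pairing it with $N\xi_i$ and with $\phi$ shows that the $\lambda_i$ and $\dot a$ are $O(\|w\|)$. Since $\Psi$ is real, the functional
\[
I(t)=\langle V,i\Psi'(a)\rangle=\langle w,i\Psi'(a)\rangle
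\]
has the derivative
\[
\dot I=-\langle\Scal_u(V,\mu(a)),\Psi'\rangle+\sum_i\lambda_i\langle J_iV,i\Psi'\rangle+\dot a\langle w,i\Psi''\rangle .
\]
Differentiating $\Scal_u(\Psi(a),\mu(a))=0$ gives $\Scal_{uu}\Psi'=-\Ucal(\Psi)\mu'(a)$. So the first term equals $\mu'(a)\cdot\langle\Ucal(\Psi),w\rangle+O(\|w\|^2)$, which we evaluate by \eqref{consQ} and $\nu\cdot\mu'=1$. In the second term, $\langle J_i\Psi,i\Psi'\rangle$ vanishes for a translation and equals $\frac12\chi'(a)\nu_j$ for the $j$th phase. The third term is $O(\|w\|^2)$. Altogether,
\be
\dot I=\tfrac12\big(\epsilon-\chi(a)\big)+O\big(\|w\|^2+|\chi'(a)|\,\|w\|\big).
\label{virial}
\ee

There are two cases. First, let $\chi$ have a zero of finite order $k\ge2$. Since \eqref{crit} fails, $W(\mu(a))$ takes negative values for arbitrarily small $a$. By (R3) and \eqref{equivb}, we can choose $U(0)\in M$ arbitrarily close to $u_*$ with $E<0$; here $\epsilon=0$. Then \eqref{wbound} gives $|E|+c\|w\|^2\le C|a|^{k+1}$. So $a(t)$ stays away from zero and keeps its sign. The remainder in \eqref{virial} is $O(|a|^{k+1}+|a|^{(3k-1)/2})$, which is small compared with $|a|^k$.

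Second, let $\chi\equiv0$, so that $W(\mu(a))\equiv0$. Rescale the components of $u_*$ to get $U(0)$ with a small $\epsilon>0$. Then $E=O(\epsilon^2)$, and \eqref{wbound} gives $\|w\|^2\le C\epsilon(\epsilon+|a|)$. Hence $\dot I\ge\epsilon/4$.

In both cases $\dot I$ has a fixed sign and stays away from zero. But $I$ is bounded in the tube. This contradiction proves Statement 5.

\section{Conclusions}

We have replaced the linearized conditions \eqref{old} by the equality $p(L)+r=p_*(W)$. For analytic Hamiltonians it is necessary and sufficient for local convergence of the nonlinear ITEM, with no restriction on the rank of $\partial Q/\partial\mu$ or on the zero modes of $L$. For $C^2$ Hamiltonians one only has to add that the wave is isolated. At a degenerate wave satisfying the criterion, the worst-case error is given by \eqref{rate}, so an accuracy $\varepsilon$ costs on the order of $\varepsilon^{-(k-1)}$ iterations. In the case \eqref{border} the slow iterations follow the explicit law \eqref{law}. For analytic Hamiltonians, the stalling predicted by the linearization occurs only when the iterations have found another solitary wave with the same $Q$.

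Two remarks delimit these results. First, they are local and concern the ITEM. The conjugate gradient method of \cite{CGM}, which shares the linearized conditions \eqref{old}, is not covered, because we have not established \eqref{desc} for it. Second, for the nodeless waves of Section 5, convergence implies orbital stability for every degeneracy, but we have proved the converse only in the case \eqref{border}. We do not know whether it holds for $z\ge2$.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: \ The family $u(\mu)$ when $r=0$}

By construction, $\nabla_u\Scal(u(\mu),\mu)=\sum_i\lambda_i(\mu)\xi_i$. We must show that $\lambda=0$. Some care is needed because $T_yu$ need not be differentiable in $y$ for a general $u\in X$. Consider the system
\be
\nabla_u\Scal(u,\mu)=\sum_i\lambda_iT_y\xi_i,\qquad (u-T_yu_*,T_y\xi_j)=0,\quad j=1,\ldots,\ell .
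\ee
By (A1) and (A3) it is $C^1$ in $(u,\lambda,\mu,y)$. Its derivative in $(u,\lambda)$ at $(u_*,0,\mu_*,0)$ is invertible, because the $\xi_i$ span $\ker A$. So it has a locally unique solution, which is $C^1$ in $(\mu,y)$. By invariance, this solution is $(T_yu(\mu),\lambda(\mu))$.

Therefore $\xi_j(\mu)=\partial_{y_j}T_yu(\mu)|_{y=0}$ exists in $X$ and tends to $\xi_j$ as $\mu\to\mu_*$. Differentiating $\Scal(T_yu(\mu),\mu)=\Scal(u(\mu),\mu)$ in $y_j$ gives $\sum_i\lambda_i(\xi_i,\xi_j(\mu))=0$. The matrix of this system is close to the Gram matrix of the $\xi_i$, and so $\lambda=0$.

\end{document}
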